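# The Widest Component of Random $k$-SAT: A Structural Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solutions of a random $k$-CNF formula are known to shatter at clause density $\frac{2^k}{k}(\ln k+\ln\ln k+O(1))$. Shattering describes typical solutions, and it leaves room for rare components that stretch across the hypercube. We determine how far any component can stretch.

Write the density as $\frac{2^k}{k}(\ln k+\ln\ln k+c)$, and let $n$ be the number of variables. For $1\ll c\ll k$, we prove that the largest Hamming diameter of a component of the solution graph is $(\ln 2+o(1))\,n/c$ with high probability. Hence a component spanning a fraction of the cube that is independent of $k$ exists when $c$ is bounded, and does not exist when $c\to\infty$. The upper bound persists if paths may flip $n/(k\ln k)$ variables at a time and violate $n/(k\ln^2k)$ clauses. Its main ingredient is a deterministic coding theorem: every path in the hypercube, however often it retraces its steps, contains a set of points that costs almost as little to describe, per clause excluded, as a straight path.

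## 1. Introduction

In 2006, Gopalan, Kolaitis, Maneva and Papadimitriou [13] began the worst-case study of the graph $G(\varphi)$ that the solutions of a Boolean formula $\varphi$ induce on the hypercube. They proved dichotomies for the complexity of its connectivity problems and for the diameter of its components; the boundary was later corrected by Schwerdtfeger [17]. Their motivation was random $k$-SAT. There the solution space was believed to break into small pieces long before it becomes empty, and this was blamed for the failure of algorithms.

For typical solutions the breakup is now well understood. Write the ratio of clauses to variables as

$$\alpha=\frac{2^k}{k}\,(\ln k+\ln\ln k+c).\tag{1}$$

Achlioptas and Coja-Oghlan [2] proved that the solution space shatters from density $(1+o_k(1))2^k\ln k/k$ on, and Coja-Oghlan and Pachon-Pinzon [10] refined this to $c\ge 2+o_k(1)$. Wang, Yin, Yu and Zhang [18] recently showed that almost all solutions lie in one component up to $c\approx0.871$, and that shattering holds from $c\approx0.961$ on. To leading order, this is also the density reached by Coja-Oghlan's algorithm [9].

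These results measure a component by the number of solutions it contains. They do not exclude a thin component running from one end of the cube to the other, and there are reasons to take this possibility seriously. In the binary perceptron, algorithms find solutions in rare clusters of almost maximal diameter [1, 5]. For random hypergraph 2-coloring, atypical unfrozen solutions are predicted to survive up to half the satisfiability threshold [7].

The known way to bound the extent of *every* component is to forbid an interval of distances between pairs of solutions [4, 11, 16]. It starts to work at density about $2^{k-1}\ln2$, which exceeds the shattering density by a factor of order $k/\ln k$. Forbidding configurations of many solutions reaches lower densities [8, 12]. The best such result, due to Bresler and Huang [8], applies above $4.911\cdot 2^k\ln k/k$, and they note that their method cannot bring this constant below about $1.716$.

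We determine the *width*, or Hamming diameter, of the widest component. Our first main result is that every component has width at most $(\ln2+\varepsilon)n/c$ as soon as $c$ exceeds a constant depending only on $\varepsilon$. Our second is that some component has width at least $(\ln 2-\varepsilon)n/c$, up to a constant fraction of the satisfiability threshold. Together they give a structural dichotomy. Wide components disappear at the density at which typical solutions shatter, and the two densities agree in the $\ln\ln k$ term as well as the leading one.

The value $n\ln 2/c$ has a simple explanation. Consider a path that flips each variable at most once, recorded after every $n/(k\ln k)$ flips. Each flip adds $\ln k+\ln\ln k+O(1)$ to the logarithm of the number of possible records. It also exposes the path to $\ln k+\ln\ln k+c$ further clauses on average. The deficit of about $c$ per flip has to be paid from the entropy $n\ln 2$ of the starting point.

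The difficulty is that paths need not be straight. As the constructions of [13] show, a path may have to flip the same variables exponentially often. Repeated flips make a path more expensive to describe, and they may expose it to no new clause.

To deal with this, we select points from the path one at a time, as do Wein [19] and Bresler and Huang [8]. From [8] we also take the idea of measuring a set of assignments by the number of patterns it shows on a random set of variables. The new ingredients are the selection rule and its analysis. The $j$-th point is taken where the path leaves a neighborhood of the earlier points *for the last time*, and the size of that neighborhood depends on the power of two dividing $j$. This keeps the selected points from doubling back at all scales at once, and we show that repeated flips then pay for their own description.

The lower bound is a second moment argument for chains of subcubes. Chains of nearby solutions have been studied heuristically for the perceptron [6]. We use balanced weights, following Achlioptas and Peres [3], and balance them on pairs of literals so that the second moment tends to one.

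## 2. Basic Concepts and Statements of Results

A *random $k$-CNF formula of density $\alpha$* has $n$ variables and $m=\lfloor\alpha n\rfloor$ independent clauses. Each clause has a uniformly random set of $k$ variables and uniformly random signs. The number $c$ defined by (1) is the *offset*. An event holds *with high probability* (w.h.p.) if its probability tends to $1$ as $n\to\infty$ with $k$ and $c$ fixed.

**Definition 2.1.** The *solution graph* $G(\varphi)$ has the satisfying assignments of $\varphi$ as its vertices, and two are adjacent if they differ in one variable. The *width* of a set of assignments is the largest Hamming distance between two of its members. We write $\operatorname{wd}(\varphi)$ for the largest width of a component of $G(\varphi)$, and put $\operatorname{wd}(\varphi)=0$ if $\varphi$ is unsatisfiable.

Adding clauses cannot increase $\operatorname{wd}(\varphi)$. Our upper bound holds for a more generous notion of path.

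**Definition 2.2.** A *near-solution* is an assignment that violates at most $n/(k\ln^2k)$ clauses. A *loose path* is a finite sequence of near-solutions in which consecutive members are at Hamming distance at most $n/(k\ln k)$.

**Theorem 2.3.** *For every $0<\varepsilon<1/2$ there is a constant $C$ with the following property. If $C\le c\le k$, then with probability $1-e^{-\Omega(n)}$ the two ends of every loose path are at Hamming distance at most $(\ln2+\varepsilon)n/c$.*

**Theorem 2.4.** *For every $0<\varepsilon<1/2$ there is a constant $C$ with the following property. If $C\le c\le k/C$, then w.h.p. $G(\varphi)$ contains a path that flips at least $(\ln 2-\varepsilon)n/c$ variables and flips none of them twice.*

The restriction $c\le k$ loses nothing, because denser formulas are w.h.p. unsatisfiable.

**Corollary 2.5 (Width law).** *For every $0<\varepsilon<1/2$ there is a constant $C$ such that, if $C\le c\le k/C$, then w.h.p.*

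$$(\ln2-\varepsilon)\frac nc\;\le\;\operatorname{wd}(\varphi)\;\le\;(\ln2+\varepsilon)\frac nc .$$

**Corollary 2.6 (Dichotomy).** *Let the offset $c_k$ depend on $k$.*

1. *If $c_k$ is bounded above, then there is $\beta>0$ such that, for all large $k$, w.h.p. $\operatorname{wd}(\varphi)\ge\beta n$.*
2. *If $c_k\to\infty$, then for every $\beta>0$ and all large $k$, w.h.p. $\operatorname{wd}(\varphi)\le\beta n$.*

*Proof.* Apply Theorem 2.4 at a large constant offset and Theorem 2.3 at offset $\min(c_k,k)$, and use monotonicity. ∎

Theorem 2.3 also gives a form of clustering with no exceptional set. Call two near-solutions equivalent if a loose path joins them. Then every class has width at most $(\ln 2+\varepsilon)n/c$, and different classes are more than $n/(k\ln k)$ apart. Every sequence of single flips from one class to another meets an assignment that violates more than $n/(k\ln^2k)$ clauses. In particular, a local walk on the solutions stays within distance $(\ln 2+\varepsilon)n/c$ of its starting point, however that point is chosen and however long the walk runs.

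The following table summarizes the results. Its asymptotic notation refers to $k\to\infty$.

| Density | Width of the widest component |
|---|---|
| $c\le O(1)$ | $\Theta(n)$ |
| $1\ll c\ll k$ | $(1+o(1))\,n\ln2/c$ |
| in particular, $\alpha=b\,2^k\ln k/k$ with $b>1$ fixed | $(1+o(1))\,n\ln 2/((b-1)\ln k)$ |
| $\alpha=\Theta(2^k)$ | $O(n/k)$ |

Section 3 proves Theorem 2.3 and Section 4 proves Theorem 2.4. Neither proof uses an earlier result on random formulas. Throughout,

$$L=\ln k,\qquad \lambda_0=L+\ln L,\qquad \lambda=\lambda_0+c=k\alpha/2^k .$$

We take $k$ large in terms of $\varepsilon$, and $n$ large in terms of $k$. The notation $O(\cdot)$ hides absolute constants, while $O_k(\cdot)$ may depend on $k$.

## 3. The Narrow Side of the Dichotomy: All Components

Section 3.1 defines the sets of points that we select from a path. Section 3.2 shows that they have short descriptions. The random formula enters only in Section 3.3.

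### 3.1. Probes and ladders

Let $\kappa=k-k^{2/3}$. For a set $B$ of variables put $\|B\|=\kappa|B|/n$. For assignments $x,y$, let $x\oplus y$ be the set of variables on which they differ, and put $d(x,y)=\|x\oplus y\|$. In this section, distance means $d$.

A *probe* is a random set that contains each variable independently with probability $1-e^{-\kappa/(2n)}$. It misses $B$ with probability $e^{-\|B\|/2}$, so

$$\frac{\|B\|}{2+\|B\|}\le\Pr[\text{a probe meets }B]\le\frac{\|B\|}{2}.\tag{2}$$

The letters $I,I'$ denote independent probes. Their union stands in for the set of variables of a random clause. For a collection $X$ of assignments, $N(X)$ is the expected number of distinct restrictions of its members to $I\cup I'$. We will use Harris's inequality [14]: two events that are increasing in $I$ are nonnegatively correlated.

Let $A\ge50$ be an absolute constant, to be fixed in Section 3.2. Put

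$$\delta=A/L,\qquad \theta_\ell=(1.1)^\ell\,\delta,\qquad J_0=\lfloor L^4\rfloor .$$

Only indices $\ell\le 1+\log_2J_0$ will occur. For these, $\theta_\ell\le 2AL^{-0.4}$, so we may assume $\theta_\ell\le1/10$. Let $\nu(j)$ be the exponent of the largest power of two dividing $j$. Note that at most $J/2^\ell$ indices $1\le j\le J$ have $\nu(j)=\ell$.

Given assignments $z_0,\dots,z_J$ and a set $B$ of variables, let $b_j(B)$ be the least $g$ such that $z_g$ agrees with $z_j$ on $B$. We say that $z_j$ is *new on $B$* if $b_j(B)=j$.

**Definition 3.1.** A sequence $X=(z_0,\dots,z_J)$ with $J\le J_0$ is a *ladder with $J$ steps* if

- **(L1)** $\Pr[b_j(I)=j]\le1.01\,\theta_{\nu(j)}$ for $1\le j\le J$;
- **(L2)** $\Pr[b_j(I)\ge g]\ge\theta_{\nu(g)}$ for $1\le g\le j\le J$.

The first condition keeps each point close to the set of its predecessors. The second says that, from time $g$ on, the sequence keeps away from the points before $g$.

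Fix a ladder. Let $D_j$ be the set of variables that are not constant on $z_0,\dots,z_j$. The variables in $F_j=D_j\setminus D_{j-1}$ are *fresh* at step $j$, and we put $f_j=\|F_j\|$. The point $z_j$ is new on every set that meets $F_j$. The *surplus* counts the other ways of being new:

$$s_j=\Pr[\,z_j\text{ is new on }I\cup I'\text{, and }I\cup I'\text{ misses }F_j\,],\qquad S=\sum_{j=1}^J s_j .$$

Thus

$$N(X)-1=\sum_{j=1}^J(1-e^{-f_j})+S.\tag{3}$$

For $J\ge1$ let $\Lambda=\lfloor\log_2J\rfloor$. For $1\le j\le J$ and $\nu(j)\le\ell\le\Lambda$, the *window* $W_{j,\ell}$ is the integer interval $[g,j)$, where $g$ is the largest multiple of $2^{\ell+1}$ not exceeding $j$. The windows increase with $\ell$, from $W_{j,\nu(j)}=[j-2^{\nu(j)},j)$ to $W_{j,\Lambda}=[0,j)$.

**Lemma 3.2.** *Every ladder has the following properties.*

1. $\Pr[b_j(I)\in W_{j,\ell}]\ge0.09\,\theta_\ell$.
2. *With probability at least $0.08$, the point $z_j$ agrees on $I$ with some $z_t$, $t\in W_{j,\ell}$.*
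3. $N(X)-1\ge\delta J$.
4. $f_j\le3\theta_{\nu(j)}$, *and* $\|D_J\|=\sum_jf_j\le N(X)-1-S+O(\delta^2J)$.

*Proof.* Let $W_{j,\ell}=[g,j)$. Either $g=0$ or $\nu(g)\ge\ell+1$. In both cases $\Pr[b_j(I)\ge g]\ge1.1\,\theta_\ell$. Also $\Pr[b_j(I)=j]\le1.01\,\theta_\ell$. Subtracting gives part 1.

For part 2, consider the event that $z_j$ differs on $I$ from every point of the window. This event and the event $b_j(I)\ge g$ are both increasing, and their intersection is the event $b_j(I)=j$. By Harris's inequality, the first has probability at most $1.01/1.1<0.92$.

Part 3 follows from (L2) with $g=j$, since a point that is new on $I$ is new on $I\cup I'$.

By (L1), a probe meets $F_j$ with probability at most $1.01\,\theta_{\nu(j)}$, so (2) gives $f_j\le3\theta_{\nu(j)}$. Hence

$$\sum_jf_j^2\le9\delta^2J\sum_\ell(1.21/2)^\ell=O(\delta^2J).$$

Part 4 now follows from (3) and the inequality $f\le1-e^{-f}+f^2/2$. ∎

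### 3.2. The Coding Theorem

**Theorem 3.3 (Coding Theorem).** *There are absolute constants $A$ and $K$ with the following property. For every $z_0$ and every $1\le J\le J_0$, there is a probability distribution $\mu$ on sequences $(z_1,\dots,z_J)$ such that every ladder $X=(z_0,\dots,z_J)$ satisfies*

$$\ln\frac1{\mu(z_1,\dots,z_J)}\le\frac n\kappa\,(\lambda_0+K)\,(N(X)-1)+J .$$

*Proof.* Fix a ladder and put $\Gamma=\delta J+S/\delta$. We will show that, in units of $n/\kappa$, everything except the names of the fresh variables costs $O(\Gamma)$. The implicit constants in Steps 1–3 do not depend on $A$.

Let the *parent* $p(j)$ of $j$ be an index in $W_{j,\nu(j)}$ whose point is nearest to $z_j$. Put $\Delta_j=z_j\oplus z_{p(j)}$ and $d_j=\|\Delta_j\|$.

**Step 1.** *Points are close to their parents:* $\sum_j(\nu(j)+1)\,d_j=O(\Gamma)$.

Fix $j$ and let $\ell=\nu(j)$. Lemma 3.2(2) gives $2^\ell e^{-d_j/2}\ge0.08$, so $d_j\le6(\ell+1)$.

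Let $h$ be the largest index with $\Pr[h\le b_j(I)<j]\ge0.09\,\theta_\ell$. By Lemma 3.2(1), $h\in W_{j,\ell}$. By maximality and (L1),

$$\Pr[b_j(I)>h]\le1.1\,\theta_\ell .$$

If $I$ meets $(z_j\oplus z_0)\setminus D_h$, then $b_j(I)>h$. By (2), therefore, $\|(z_j\oplus z_0)\setminus D_h\|\le3\theta_\ell$. For $h\le b<j$, the point $z_b$ agrees with $z_0$ outside $D_b$, and $D_b\supseteq D_h$. It follows that

$$\|(z_j\oplus z_b)\cap D_b\|\ \ge\ a:=d_j-3\theta_\ell\qquad(h\le b<j).$$

Suppose that $a>0$. Consider the event that $b=b_j(I)$ lies in $[h,j)$ and $I'$ meets $(z_j\oplus z_b)\cap D_b$. By (2) and the bound $a\le 6(\ell+1)$, its probability is at least $0.09\,\theta_\ell\,a/(8(\ell+1))$.

On this event, let $t$ be the least index such that $z_t$ agrees with $z_b$ on $I$ and differs from $z_b$ on $I'\cap D_b$. The index $j$ has both properties, and no index below $b$ has the first, so $b<t\le j$. We make three observations.

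- The point $z_t$ is new on $I\cup I'$. An earlier point with the same restriction would have both defining properties.
- The set $I$ misses $F_t$, because $z_t$ agrees on $I$ with an earlier point.
- The index $t$ is determined by $I$ and $I'\cap D_b$, and $F_t$ is disjoint from $D_b$. Given these two sets, $I'$ therefore misses $F_t$ with probability $e^{-f_t/2}\ge1/2$.

When $I'$ does miss $F_t$, the event counted by $s_t$ occurs. Hence

$$\sum_{j-2^\ell<t\le j}s_t\ \ge\ \frac{0.09\,\theta_\ell\,a}{16(\ell+1)} .$$

Whatever the sign of $a$, we obtain

$$d_j\le3\theta_\ell+O\!\left(\frac{\ell+1}{\theta_\ell}\right)\sum_{j-2^\ell<t\le j}s_t .$$

The intervals $(j-2^\ell,j]$ with $\nu(j)=\ell$ are disjoint. Therefore

$$\sum_j(\nu(j)+1)d_j\le\sum_\ell\left(3(\ell+1)\theta_\ell\frac J{2^\ell}+O\!\left(\frac{(\ell+1)^2}{\theta_\ell}\right)S\right)=O(\Gamma).$$

**Step 2.** *Few variables move within a window, and the other old variables rarely flip.*

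Let $V_{j,\ell}$ be the set of variables that are not constant on the points of $W_{j,\ell}$. Put

$$E_{j,\ell}=(\Delta_j\cap D_{j-1})\setminus V_{j,\ell}.$$

We claim that

$$\sum_{j:\,\nu(j)\le\ell}\|V_{j,\ell}\|=O(2^\ell\,\Gamma)\qquad\text{and}\qquad\|E_{j,\ell}\|=O(s_j/\theta_\ell).\tag{4}$$

Write $W_{j,\ell}=[g,j)$. If $g<t<j$, then $t-2^{\nu(t)}\ge g$, so the parent of $t$ lies in the window. It follows that $V_{j,\ell}\subseteq\bigcup_{g<t<j}\Delta_t$. For fixed $\ell$, each $t$ lies in at most $2^{\ell+1}$ windows. Step 1 now gives the first bound.

Since $p(j)\in W_{j,\ell}$, each variable of $E_{j,\ell}$ distinguishes $z_j$ from every point of the window. Lemma 3.2(2) gives $e^{-\|E_{j,\ell}\|/2}\ge 0.08$, so $\|E_{j,\ell}\|\le6$.

Suppose that $b_j(I)\in W_{j,\ell}$, that $I'$ meets $E_{j,\ell}$, and that $I'$ misses $F_j$. Then $I$ distinguishes $z_j$ from the points before the window, and $I'$ distinguishes it from the points in the window. Also, $I$ misses $F_j$ because $b_j(I)<j$. So the event counted by $s_j$ occurs. The three conditions are independent, since $E_{j,\ell}$ and $F_j$ are disjoint. Thus

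$$s_j\ge0.09\,\theta_\ell\cdot\frac{\|E_{j,\ell}\|}{8}\cdot\frac12,$$

which is the second bound.

**Step 3.** *The distribution $\mu$.*

Given $z_0,\dots,z_{j-1}$, choose a uniformly random index in $W_{j,\nu(j)}$. Obtain $z_j$ from the point with that index by flipping each variable $i$ independently with probability $q_i/(1+q_i)$, where

- $q_i=\delta/\kappa$ if $i\notin D_{j-1}$;
- $q_i=4^{-\ell}$ if $i\in D_{j-1}$ and $\ell\ge\nu(j)$ is least with $i\in V_{j,\ell}$.

Such an $\ell$ exists because $V_{j,\Lambda}=D_{j-1}$. The numbers $q_i$ depend only on the earlier points, so this defines a distribution on all sequences.

We estimate the probability of our ladder. All parents are chosen correctly with probability $2^{-\sum_j\nu(j)}\ge e^{-J}$. The negative logarithm of the probability of then flipping exactly $\Delta_j$ is at most

$$\sum_iq_i+\sum_{i\in\Delta_j}\ln(1/q_i).$$

We have $\Delta_j\setminus D_{j-1}=F_j$. A variable of $\Delta_j\cap D_{j-1}$ whose least index is $\ell+1>\nu(j)$ belongs to $E_{j,\ell}$. After multiplication by $\kappa/n$, the cost of step $j$ is therefore at most

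$$\delta+f_j\ln\frac\kappa\delta+\sum_{\ell=\nu(j)}^{\Lambda}4^{-\ell}\|V_{j,\ell}\|+\ln4\cdot\Big(\nu(j)\,d_j+\sum_{\ell=\nu(j)}^{\Lambda}(\ell+1)\|E_{j,\ell}\|\Big).$$

Sum over $j$, and use Step 1, (4), and $\ln(\kappa/\delta)\le\lambda_0$. The total is at most

$$\lambda_0\sum_jf_j+K_1(\delta J+S/\delta),\tag{5}$$

where $K_1$ is an absolute constant independent of $A$.

**Step 4.** *The surplus pays for repeated flips.*

Fix $A=\max(50,K_1)$. Then $K_1S/\delta\le\lambda_0S$. By Lemma 3.2(4), the quantity (5) is at most

$$\lambda_0(N(X)-1)+O(\lambda_0\delta^2J)+K_1\delta J.$$

Since $\lambda_0\delta\le2A$, the last two terms are $O(\delta J)$. By Lemma 3.2(3), they are $O(N(X)-1)$. ∎

### 3.3. From paths to ladders

A ladder has at most $J_0$ steps, so a long path calls for several ladders.

**Definition 3.4.** A *chain* is a list of ladders $X_1,\dots,X_G$ with at most $k^2$ points in all, such that:

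1. each ladder except the last has $J_0$ steps, and the last has at least one;
2. points of different ladders are at distance more than $4L$;
3. for $g\ge2$, the first point of $X_g$ is within distance $4L+1$ of a point of an earlier ladder.

The *value* of the chain is $Q=\sum_g(N(X_g)-1)$.

If a chain has $J$ steps in all, then it has at most $2J$ points, and Lemma 3.2(3) gives

$$Q\ge\delta J\ge(G-1)\,\delta J_0\ge (G-1)L^3.\tag{6}$$

**Lemma 3.5.** *Let $1/2\le Q^*\le k$. Let $x^0,\dots,x^r$ be assignments with $d(x^{i-1},x^i)\le1/L$ for all $i$, and with $d(x^0,x^r)\ge(1+\varepsilon/4)Q^*$. Then some of these assignments form a chain of value at least $Q^*$.*

*Proof.* Begin the first ladder at $x^0$. Apply the following two rules, and stop as soon as the value $Q$ reaches $Q^*$.

*Extending a ladder.* Suppose that the current ladder is $z_0,\dots,z_{j-1}$, with $j\le J_0$. The *novelty* of an assignment is the probability that it differs on $I$ from each of these points. Let $z_j$ be the successor of the last point of the path whose novelty is at most $\theta_{\nu(j)}$.

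Since $z_{j-1}$ has novelty $0$, the point $z_j$ comes after it on the path. By (2), one move along the path changes the novelty by at most $1/(2L)\le\delta/100$. This gives (L1). Every point from $z_j$ on has novelty above $\theta_{\nu(j)}$. This gives (L2).

*Starting a ladder.* Suppose that the current ladder has $J_0$ steps. Start the next ladder at the successor of the last point of the path that is within distance $4L$ of a point already selected. This ensures conditions 2 and 3 of Definition 3.4.

We must check that these successors exist while $Q<Q^*$. The *hull* of a ladder is the smallest subcube containing it, and its diameter is $\|D_J\|$. By Lemma 3.2(4), condition 3 and (6), every point of every hull is within distance

$$Q+O(\delta Q)+(G-1)(4L+1)=(1+O(1/L))\,Q$$

of $x^0$. So $x^r$ is at distance at least $\varepsilon Q^*/8\ge\varepsilon/16$ from every hull. Its novelty is then at least $1-e^{-\varepsilon/32}$, which exceeds every $\theta_\ell$ when $k$ is large. Hence the first rule can be applied. When the second rule is needed we have $Q^*>Q\ge L^3$, so $\varepsilon Q^*/8>4L$, and it can be applied as well.

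Each step adds at least $\delta$ to $Q$. The process therefore stops after at most $Q^*/\delta+1$ steps, having selected at most $k^2$ points. ∎

*Proof of Theorem 2.3.* Put $Q^*=(\ln2+\varepsilon/2)k/c$. A loose path whose ends are at Hamming distance more than $(\ln2+\varepsilon)n/c$ satisfies the hypotheses of Lemma 3.5. It therefore suffices to bound the probability that some chain of value at least $Q^*$ consists of near-solutions.

Fix the total number $J\le k^2$ of steps; this determines the number of ladders and their lengths. Define a distribution $\mu^*$ on lists of this shape as follows.

- The first point is uniformly random.
- Each ladder is continued from its first point using Theorem 3.3.
- To start a new ladder, choose an earlier point uniformly, and flip each of its variables independently with probability $1/(1+\kappa)$.

Let $X$ be a chain with $J$ steps and value $Q\ge Q^*$. By condition 3, each new start contributes at most $5L^2n/\kappa+O_k(1)$ to $\ln(1/\mu^*(X))$. By (6), $5L^2(G-1)\le Q$. Since $k/\kappa=1+O(k^{-1/3})$, we get

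$$\ln\frac1{\mu^*(X)}\le n\ln2+\frac nk(\lambda_0+K+2)\,Q+O_k(1).\tag{7}$$

Next we count the clauses that $X$ excludes. Two points of different ladders agree on $I\cup I'$ with probability at most $k^{-4}$, and there are fewer than $k^4/2$ such pairs. Hence $N(X)\ge Q+1/2$.

By the Chernoff bound, $|I\cup I'|>k$ has probability at most $e^{-k^{1/3}/2}\le1/(2k^2)$. Otherwise $I\cup I'$ can be enlarged to a uniformly random $k$-set. So $X$ has on average at least $Q$ distinct restrictions to a random $k$-set. Each restriction violates exactly one of the $2^k$ clauses on that set. A random clause is therefore violated by some point of $X$ with probability $p\ge2^{-k}Q$.

The number $Y$ of clauses of $\varphi$ violated by some point of $X$ is binomial with parameters $m$ and $p$. If $X$ consists of near-solutions, then $Y\le y:=2Jn/(kL^2)$. By (6), $y\ln L\le Qn/k$. Markov's inequality gives

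$$\Pr[Y\le y]\le L^{y}\,\mathbb E\,L^{-Y}\le\exp\!\Big(\frac{Qn}k-\big(1-\tfrac1L\big)pm\Big)\le\exp\!\Big(1-\frac nk\Big(\lambda_0-3+\big(1-\tfrac1L\big)c\Big)Q\Big).$$

By (7), this is at most

$$\mu^*(X)\exp\!\Big(n\ln2-\frac nk\Big(\big(1-\tfrac1L\big)c-K-5\Big)Q+O_k(1)\Big)\le\mu^*(X)\,e^{-\varepsilon n/4+O_k(1)},$$

provided that $C$ is large enough. Summing over $X$ and then over $J$ completes the proof. ∎

## 4. The Wide Side of the Dichotomy: Straight Paths

In this section the formula has $M=\lfloor\alpha n\rfloor+\lceil\sqrt n\,\rceil$ clauses, each made of $k$ independent uniformly random literals. The expected number of clauses with a repeated variable is $O_k(1)$. So w.h.p. this formula contains a random formula in the sense of Section 2, and by monotonicity it suffices to prove Theorem 2.4 in the present model. We write $\operatorname{poly}(k)$ for a quantity bounded by a fixed power of $k$.

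### 4.1. Corridors and balanced weights

Put

$$q=\frac1n\Big\lfloor\frac n{kL}\Big\rfloor,\qquad T=\Big\lfloor\Big(\ln2-\frac\varepsilon2\Big)\frac{kL}c\Big\rfloor,\qquad w=Tq .$$

For large $k$ and $n$ we have $\ln2-\varepsilon\le cw\le\ln2-\varepsilon/2$.

A *corridor* consists of an assignment $x$ and a map $\tau$ from the variables to $\{1,\dots,T,\infty\}$ that takes each finite value exactly $qn$ times. For $0\le t\le T$, let $y_t$ be obtained from $x$ by flipping the variables $i$ with $\tau_i\le t$. The corridor is *open* if, for each $1\le t\le T$, the subcube spanned by $y_{t-1}$ and $y_t$ consists of solutions. An open corridor contains a path of $G(\varphi)$ that flips $wn$ variables once each. We will show that w.h.p. some corridor is open.

The *type* of a literal consists of its truth value under $x$ and the value of $\tau$ at its variable. Let $\Omega$ be the set of types. The type of a random literal has a distribution $\pi$ that is the same for every corridor.

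Let $\Omega_t$ be the set of types of literals that are false under $y_{t-1}$ or under $y_t$. Then $\pi(\Omega_t)=(1+q)/2$. Let $v:\Omega^k\to\{0,1\}$ be the indicator of $\bigcup_t\Omega_t^k$. If $v$ vanishes on every clause, the corridor is open. Under $\pi^k$, given any values of at most three coordinates,

$$\Pr[v=1]\le T\Big(\frac{1+q}2\Big)^{k-3}\le\operatorname{poly}(k)\,2^{-k}.\tag{8}$$

**Lemma 4.1.** *There is a function $u:\Omega^k\to[0,\infty)$ such that:*

1. *$u=0$ wherever $v=1$;*
2. *$|u-1|\le v+\operatorname{poly}(k)2^{-k}$;*
3. *under $\pi^k$, the conditional mean of $u$ given any two coordinates is $1$.*

*Proof.* Let $\Pi$ be the orthogonal projection of $L^2(\pi^k)$ onto the span of the functions of at most two coordinates. It is given by

$$\Pi h=\sum_{|B|\le2}\ \sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\;\mathbb E[h\mid\text{the coordinates in }B'] .$$

By (8), $\|\Pi(vh)\|_\infty\le\eta\|h\|_\infty$ for all $h$, where $\eta=\operatorname{poly}(k)2^{-k}<1/2$. So the map $g\mapsto\Pi(v(1+g))$ is a contraction. Its fixed point satisfies $\Pi g=g$ and $\|g\|_\infty\le2\eta$.

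Put $u=(1-v)(1+g)$. Parts 1 and 2 are immediate. Also $\Pi u=1+g-g=1$, so $u-1$ is orthogonal to every function of two coordinates. This is part 3. ∎

Let $Z$ be the average, over all corridors, of the product of the values of $u$ on the $M$ clauses. Then $\mathbb EZ=1$, and $Z>0$ implies that some corridor is open. Since $\Pr[Z>0]\ge1/\mathbb EZ^2$, it suffices to show that $\mathbb EZ^2\le1+o(1)$.

Choose two corridors $(x,\tau)$ and $(x',\tau')$ independently and uniformly. Let $\rho$ be the joint distribution of the two types of a random literal. Both marginals of $\rho$ equal $\pi$. Write $u',v'$ for the functions $u,v$ evaluated on the second types, and put

$$R(\rho)=\mathbb E_{\rho^k}[(u-1)(u'-1)].$$

The clauses are independent, so

$$\mathbb EZ^2=\mathbb E\,(1+R(\rho))^M\le\mathbb E\,e^{MR(\rho)},\tag{9}$$

where the last two expectations are over the pair of corridors.

Let $\sigma$ be the empirical distribution of the triples $(\mathbf 1[x_i\ne x'_i],\tau_i,\tau'_i)$, and let $\sigma_0$ be its expectation. Under $\sigma_0$ the three entries are independent and the first is uniform. Because signs are random, $\rho$ is obtained from $\sigma$ by splitting each cell into two equal cells. In the same way $\sigma_0$ gives $\rho_0=\pi\times\pi$.

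Fix $0<\zeta<1/2$ with $H(\zeta)\le\varepsilon/8$, where $H$ is the binary entropy in nats. Call the pair of corridors *far* if $x$ and $x'$ differ in at least $\zeta n$ variables, and *near* otherwise. By taking $C$ large, we may assume that $w\le\zeta/8$ and $M\le2^kn$.

### 4.2. Far pairs

**Lemma 4.2.** *Far pairs contribute at most $1+o(1)$ to the right side of (9).*

*Proof.* Fix a far pair, and put $\rho_s=\rho_0+s(\rho-\rho_0)$ for $0\le s\le1$. All these distributions have marginals $\pi$. For all $t,t'$,

$$\rho_s(\Omega_t\times\Omega_{t'})\le\frac{1-\zeta}2+2w\le\frac{1-\zeta/2}2 .\tag{10}$$

The $r$-th derivative of $R(\rho_s)$ is a sum of at most $k^r$ integrals of $(u-1)(u'-1)$. In each of them, $r$ coordinates are integrated against $\rho-\rho_0$ and the others against $\rho_s$.

For $s=0$ and $r\le2$, the integral over the other coordinates factors into two conditional means. Both vanish by Lemma 4.1(3). So $R(\rho_s)$ and its first two derivatives vanish at $s=0$.

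For $r=3$, fix the three distinguished coordinates. By (10), the mean of $vv'$ over the others is at most $T^2((1-\zeta/2)/2)^{k-3}$. Together with Lemma 4.1(2) and (8), this bounds the mean of $|u-1|\,|u'-1|$ by $\operatorname{poly}(k)\,2^{-k}(1-\zeta/2)^k$.

Let $\xi$ be the largest absolute difference between a cell of $\sigma$ and the same cell of $\sigma_0$. There are $\operatorname{poly}(k)$ cells, so Taylor's theorem gives

$$MR(\rho)\le\operatorname{poly}(k)\,(1-\zeta/2)^k\,n\xi^3\le n\xi^3/4 .$$

The number of variables with given values of $\tau$ and $\tau'$ is hypergeometric. Given that number, the number of them with $x_i\ne x_i'$ is binomial. Hoeffding's inequality [15] says that either kind of count, with at most $n$ draws, deviates from its mean by $an$ with probability at most $2e^{-2a^2n}$. Hence

$$\Pr[\xi\ge a]\le\operatorname{poly}(k)\,e^{-a^2n/2}.$$

If $\xi\le n^{-0.4}$, then $e^{n\xi^3/4}=1+o(1)$. For larger $\xi$ we use $\xi^3\le\xi^2$, and the tail bound shows that the contribution is $o(1)$. ∎

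### 4.3. Near pairs

Two near corridors may exclude many of the same clauses. We show that this requires them to flip the same variables at nearly the same places, which is correspondingly unlikely.

For $1\le t,t'\le T$, let $\sigma_{tt'}$ be the fraction of variables with $\tau_i=t$ and $\tau'_i=t'$. Let $p_{tt'}$ be the fraction of variables on which $y_t$ and $y'_{t'}$ differ, and put

$$\gamma_{tt'}=\mathbb E\,\frac1{1+\operatorname{Bin}(k-1,p_{tt'})}.$$

**Lemma 4.3.** $\displaystyle 2^k\,\mathbb E_{\rho^k}[vv']\le1+\frac{4T}{L^2}+k\sum_{t,t'}\sigma_{tt'}\gamma_{tt'}.$

*Proof.* Expose the variables $i_1,\dots,i_k$ of a random clause. Let $\bar y_t\in\{0,1\}^k$ list their values under $y_t$. Let $U_0=\{\bar y_0,\dots,\bar y_T\}$, and let $U$ be the union of the subcubes of $\{0,1\}^k$ spanned by consecutive strings $\bar y_{t-1},\bar y_t$. Define $U_0'$ and $U'$ similarly for the second corridor.

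The signs of the clause determine a uniformly random string that makes all its literals false, and $v=1$ exactly when this string lies in $U$. Thus $2^k\,\mathbb E[vv']=\mathbb E|U\cap U'|$.

Suppose that $B$ positions change at stage $t$, so that $B\sim\operatorname{Bin}(k,q)$. This stage contributes at most $\max(2^B-2,0)\le2(2^B-1-B)$ strings to $U\setminus U_0$. Hence

$$\mathbb E|U\setminus U_0|\le2T\big((1+q)^k-1-kq\big)\le2T/L^2,$$

and the same holds for $U'$. It remains to bound $|U_0\cap U_0'|$.

If $U_0\cap U'_0$ is not empty, list its strings as $e_0,\dots,e_r$ in the order of the first corridor. Let $P_h$ be the set of positions at which $e_{h-1}$ and $e_h$ differ. Each position changes at most once along a corridor, so $P_1,\dots,P_r$ are disjoint. They are also nonempty.

Take $a\in P_h$, and let $t=\tau_{i_a}$ and $t'=\tau'_{i_a}$. Each corridor changes position $a$ between its visits to $e_{h-1}$ and $e_h$, and changes no position outside $P_h$ during that period. So $t$ and $t'$ are finite, and both $\bar y_t$ and $\bar y'_{t'}$ agree with $e_h$ outside $P_h$.

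Let $B_a$ be the number of positions other than $a$ at which $\bar y_t$ and $\bar y'_{t'}$ differ. We have shown that $|P_h|\ge1+B_a$. Therefore

$$r=\sum_h\sum_{a\in P_h}\frac1{|P_h|}\le\sum_{a:\ \tau_{i_a},\,\tau'_{i_a}<\infty}\frac1{1+B_a}.$$

Given $i_a$, the variable $B_a$ has distribution $\operatorname{Bin}(k-1,p_{tt'})$. So the right side has mean $k\sum_{t,t'}\sigma_{tt'}\gamma_{tt'}$. ∎

**Lemma 4.4.** *For every $t$, we have $\sum_{t'}e^{-\lambda_0(1-\gamma_{tt'})}=O(1)$.*

*Proof.* Write $p=p_{tt'}$ and $D=kp$. For $p>0$ we have $\gamma_{tt'}=(1-(1-p)^k)/D\le1/D$. For every $p$,

$$1-\gamma_{tt'}\ge\tfrac12\Pr[\operatorname{Bin}(k-1,p)\ge1]\ge\tfrac14\min(D,1).$$

The points $y'_{t'}$ and $y'_{t''}$ differ in $qn|t'-t''|$ variables, and $kq\ge1/(2L)$. By the triangle inequality, at most $4rL+1$ indices $t'$ have $D\le r$. We split the sum into three ranges.

- The terms with $D\le1$ sum to at most $\sum_{i\ge1}(4i+1)e^{-(i-1)/4}=O(1)$. Here we group the terms with $(i-1)/L\le D\le i/L$.
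- The terms with $1<D\le L$ sum to at most $(4L^2+1)k^{-1/4}=O(1)$.
- The terms with $D>L$ sum to at most $Te^{2-\lambda_0}=O(1)$, because $T\le kL=e^{\lambda_0}$. ∎

**Lemma 4.5.** *Near pairs contribute $o(1)$ to the right side of (9).*

*Proof.* The distribution $\sigma$ determines $\rho$ and all the numbers $\gamma_{tt'}$. It takes $n^{O_k(1)}$ values. By the method of types, each value has probability at most $n^{O_k(1)}e^{-n\operatorname{KL}(\sigma\|\sigma_0)}$, where KL denotes relative entropy. It therefore suffices to bound $MR(\rho)/n-\operatorname{KL}(\sigma\|\sigma_0)$ above by a negative constant for near pairs.

Since $\sigma_0$ is a product distribution, $\operatorname{KL}(\sigma\|\sigma_0)$ is at least the relative entropy of the first entry plus that of the pair $(\tau_i,\tau_i')$. For a near pair, the first of these is at least $\ln2-H(\zeta)\ge\ln2-\varepsilon/8$.

For the second, we use the inequality $\operatorname{KL}(P\|P_0)\ge\mathbb E_Pg-\ln\mathbb E_{P_0}e^g$. Take $g(t,t')=\lambda_0\gamma_{tt'}$ for finite $t,t'$, and $g=0$ otherwise. Since $qe^{\lambda_0}\le1$, Lemma 4.4 gives

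$$\ln\mathbb E_{P_0}e^g\le q^2\sum_{t,t'}e^{\lambda_0\gamma_{tt'}}\le q\sum_{t,t'}e^{-\lambda_0(1-\gamma_{tt'})}=O(w).$$

Put $\Sigma=\sum_{t,t'}\sigma_{tt'}\gamma_{tt'}$, and note that $\Sigma\le w$. We have shown that

$$\operatorname{KL}(\sigma\|\sigma_0)\ge\ln2-\varepsilon/8+\lambda_0\Sigma-O(w).$$

On the other hand, Lemma 4.1(2) and (8) give $R(\rho)\le\mathbb E[vv']+\operatorname{poly}(k)4^{-k}$. By Lemma 4.3,

$$\frac{MR(\rho)}n\le\frac\lambda k+\frac{4\lambda T}{kL^2}+(\lambda_0+c)\Sigma+\operatorname{poly}(k)2^{-k}+o(1).$$

The terms $\lambda_0\Sigma$ cancel in the difference. Moreover, $c\Sigma\le cw\le\ln2-\varepsilon/2$ and $w\le T/(kL)\le1/c$. Hence

$$\frac{MR(\rho)}n-\operatorname{KL}(\sigma\|\sigma_0)\le-\frac{3\varepsilon}8+O\!\Big(\frac ck+\frac1c+\frac1L\Big)+o(1).$$

This is at most $-\varepsilon/4$ when $C\le c\le k/C$ and both $C$ and $n$ are large enough. ∎

Lemmas 4.2 and 4.5 give $\mathbb EZ^2\le1+o(1)$. So w.h.p. some corridor is open, which proves Theorem 2.4. ∎

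## 5. Discussion and Open Problems

The upper bound allows large moves, violated clauses and arbitrary backtracking, while the lower bound uses none of these. Since the bounds match, these freedoms do not change, to leading order, how far one can travel in the solution space of a random formula.

Our results require large $k$, and they determine the leading constant only for $1\ll c\ll k$. For fixed $c$, we conjecture that $\operatorname{wd}(\varphi)/n$ converges as $n\to\infty$ and then $k\to\infty$. It would be interesting to find this limit, and to compare the offset at which it drops below $1/2$ with the constants in [18]. For offsets above $k/C$ we have only the upper bound.

Width bounds the graph diameter studied in [13] from below, but not from above. We do not know whether the narrow components of a random formula can have exponential diameter. Nor do we know how hard $st$-connectivity is when the formula is random and the two solutions are chosen by an adversary. Finally, the Coding Theorem concerns only the hypercube, so it may help to determine the width for random formulas built from other Boolean relations.
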